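# One cop guards three cover vertices: a short proof of the Gahlawat–Zehavi bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gahlawat and Zehavi proved that a connected graph with vertex cover number $\tau$ has cop number at most $\lceil \tau/3\rceil+1$. We give a short proof from the definitions. A single extremal choice replaces their three reduction rules, their structural lemma and their two-cop endgame. The Aigner–Fromme shortest-path lemma is not needed. We also show that the rounding can be dropped unless $\tau=2$.

## 1. Introduction

Graphs are finite, simple and nonempty. In Cops and Robber, the cops choose starting vertices, and then the robber does. The two sides then alternate turns, cops first. In a turn, each piece of the moving side stays put or moves along an edge. The cops win if one of them ever shares a vertex with the robber. The least number of cops that can force a win on $G$ is $\operatorname{cop}(G)$.

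A *vertex cover* is a set of vertices meeting every edge, and $\tau(G)$ is the least size of one. Our subject is the following theorem.

**Theorem 1** (Gahlawat and Zehavi [7, Theorem 1]). *Every connected graph $G$ satisfies $\operatorname{cop}(G)\le\lceil\tau(G)/3\rceil+1$.*

In [7] the bound is written $\mathsf{vcn}/3+1$, with the stated convention that fractions are rounded up.

### Previous work

The proof in [7] is the only one I know. Apart from the final count of cops, it has four ingredients:

1. the lemma of Aigner and Fromme [1] that one cop can guard a shortest path;
2. three reduction rules, which remove closed neighbourhoods and shortest paths containing at least three cover vertices;
3. a lemma on the structure of the graphs to which no rule applies;
4. a separate two-cop strategy for those graphs, with cases and subcases according to the robber's position and moves.

Jain, Kalyanasundaram and Tammana [8] extend the bound, with a larger additive constant, to 2-component order connectivity. They use the same rules and invoke Theorem 1 as a black box.

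Bose, Esperet, Hodor, Joret, Micek and Rambaud [3] prove the asymptotically stronger bound $\tau/2^{(1-o(1))\sqrt{\log\tau}}$. They also give a shorter argument for the bound $\varepsilon\tau+(3/\varepsilon)^{2/\varepsilon}+1$. Both arguments use the shortest-path lemma together with rotating teams of cops. Neither gives Theorem 1 for all $\tau$: at $\varepsilon=1/3$, the additive constant is $9^6+1$.

### What is new

We show that, after a suitable initial placement, one cop can *always* guard some three vertices of the cover. He uses at most three positions, and his position depends only on the robber's current vertex. Theorem 1 follows by induction, with none of ingredients 1–4. The whole proof is in Section 2 and uses no outside result.

This guard also works where the old rules do not. Subdivide each edge of $K_n$ once, where $n\ge4$, and take the original vertices as the cover. No closed neighbourhood and no shortest path contains three cover vertices. Such graphs are why [7] needs a separate endgame, while our lemma treats them like any other graph.

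The scheme of guarding a set and recursing is standard [1, 6], and charging three cover vertices to each cop is the idea of [7]. Sending cops from a centre towards threatened cover vertices also appears, with teams of cops, in [3, Lemma 5]. The new point is the extremal choice that lets one cop do this alone.

Section 3 slightly sharpens Theorem 1. The appendix gives short proofs of the two companion theorems of [7] on kernelization by vertex cover number.

## 2. The proof

Write $x\approx y$, and say that $x$ *dominates* $y$, if $x$ and $y$ are equal or adjacent. Write $d$ for distance in $G$. A robber who starts, or ends a turn, on a vertex dominated by a cop loses at once. When describing cop strategies, we therefore assume that he never does so.

**Lemma 2.** *Let $U$ be a vertex cover of a connected graph $G$, with $|U|\ge3$, and suppose at least two cops play. There are a set $T$ of three vertices of $U$ and an initial placement of the cops from which one cop, the* guard, *can by himself ensure the following after every cop turn:*

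> (I) *The robber is outside $T$, and the guard dominates all the robber's neighbours in $T$.*

*Proof.* A *chain* is a sequence
$$a\approx p\approx b\approx q\approx c$$
in which $a,b,c$ are distinct vertices of $U$. The vertices $p,q$ are arbitrary, and may coincide with each other or with other terms.

Chains exist. Indeed, join two vertices of $U$ when their distance is at most 2. The resulting graph is connected, because no path of $G$ has two consecutive vertices outside $U$. So it has a vertex $b$ with two neighbours $a,c$.

**Choose a chain with $d(p,q)$ minimum**, and put $T=\{a,b,c\}$. Then:

> $(*)$ If $x$ and $y$ are ends, possibly the same end, of an edge of $G-T$, and $x\approx a$ and $y\approx c$, then $d(p,q)\le d(x,y)$.

This holds because the edge has an end $b'\in U\setminus T$, and $a\approx x\approx b'\approx y\approx c$ is a chain.

The guard starts on $p$ and the other cops start on $c$. When the robber is on $r$, the guard moves to
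$$
f(r)=\begin{cases}
p&\text{if } r\approx a,\\
q&\text{if } r\approx c\text{ and } r\not\approx a,\\
b&\text{otherwise.}
\end{cases}
$$
Each of $p,q,b$ dominates $b$. So $f(r)$ dominates all neighbours of $r$ in $T$, except possibly when $r$ is adjacent to both $a$ and $c$.

The robber's first vertex $r$ is dominated by neither $p$ nor $c$. Thus $r\notin T$ and $r\not\approx c$. The guard can move to $f(r)\in\{p,b\}$, and (I) holds.

Now suppose (I) holds with the robber on $r$ and the guard on $f(r)$. If the robber stays, so does the guard. If he moves to a neighbour $s$, then $s\notin T$ by (I), so $rs$ is an edge of $G-T$.

- *The guard can move to $f(s)$.* This is immediate unless one of $r,s$ is adjacent to $a$ and the other to $c$. In that case $(*)$ gives $d(p,q)\le1$, so the move is again legal.
- *Condition (I) is restored.* This is immediate unless $s$ is adjacent to both $a$ and $c$. In that case $(*)$ with $x=y=s$ gives $p=q$, so $f(s)$ dominates all of $T$. ∎

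**Proof of Theorem 1.** We show by induction on $k$ that $k+1$ cops win on every connected graph $G$ having a vertex cover $U$ with $|U|\le3k$.

If $U=\emptyset$, then $G$ is a single vertex. So let $U\neq\emptyset$, and hence $k\ge1$. If $|U|\le2$, cops placed on $U$ dominate $G$.

Otherwise, the guard of Lemma 2 confines the robber to one component $C$ of $G-T$. The set $U\cap V(C)$ is a vertex cover of $C$ of size at most $3(k-1)$. By induction, $k$ cops have a winning strategy on $C$. The other $k$ cops walk to its starting positions, treat the robber's next vertex as his initial choice, and play that strategy. ∎

## 3. Removing the rounding

The unrounded inequality $\operatorname{cop}(G)\le\tau(G)/3+1$ fails for the 4-cycle, where $\operatorname{cop}=\tau=2$. Lemma 2 also shows that no other value of $\tau$ is exceptional.

**Theorem 3.** *If $G$ is connected and $\tau(G)\neq2$, then $\operatorname{cop}(G)\le\lfloor\tau(G)/3\rfloor+1$.*

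*Proof.* A connected graph with $\tau\le1$ is a star or a single vertex, and one cop wins on it. It remains to show, for $k\ge1$, that $k+1$ cops win whenever there is a vertex cover $U$ with $|U|\le3k+2$. The induction step is unchanged. So we need only show that two cops win when $3\le|U|\le5$.

Suppose some vertex dominates at least four vertices of $U$. A cop standing there confines the robber to a connected induced subgraph with $\tau\le1$, where the second cop wins. We may therefore assume that every vertex outside $U$ has degree at most 3.

Use Lemma 2 to confine the robber to a component $C$ of $G-T$. If $C$ contains at most one vertex of $U$, the second cop wins. Otherwise $U=T\cup\{u,v\}$ with $u,v\in V(C)$. A $u$–$v$ path in $C$ has no internal vertex in $U$, so it has length at most 2. Hence the second cop can walk to a vertex dominating both $u$ and $v$.

The robber is now barred from $U$, so he is stuck on a vertex $r\notin U$. The guard dominates $N(r)\cap T$, and the second cop dominates $N(r)\cap\{u,v\}$. These two sets partition $N(r)$, so one of them has at most one element. The corresponding cop walks to $r$, first stepping onto that element if it exists, while the other cop stands still. All of $N(r)$ remains dominated, so the robber is caught. ∎

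The base case cannot be extended from five cover vertices to six, since the Petersen graph has $\tau=6$ and cop number 3.

## Appendix. The two kernelization theorems

Consider the problem of deciding whether $\operatorname{cop}(G)\le k$, given a connected graph $G$ and an integer $k\ge1$, with parameter $\tau=\tau(G)$. Both theorems below are from [7]. Neither is used above.

**Theorem 4.** *The problem has no polynomial compression unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$.*

As in [7], we use the theorem of Dom, Lokshtanov and Saurabh [4]: unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}$, Set Cover has no polynomial compression when parameterized by the universe size $m$ plus the solution size $k$.

We keep the outline of the reduction in [7], but replace the high-girth construction it imports from [5] by points and lines modulo a prime. This lowers the size of the vertex cover from $O(m^6k^5)$ to $O(m^2)$.

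*Proof.* Take a Set Cover instance $(X,\mathcal F,k)$. Add a new element, add the singleton $Z$ containing it to $\mathcal F$, and increase $k$ by one. The new instance is equivalent, and every set cover uses $Z$. Write $X=\{1,\dots,m\}$. We may assume that $\bigcup\mathcal F=X$ and $k<m$, since otherwise the instance is trivial.

Choose a prime $\ell$ with $m\le\ell\le2m$. Let $H$ be the bipartite graph of *points* $(x,y)$ and *lines* $[s,t]$, where $x,s\in X$ and $y,t\in\mathbb Z_\ell$. A point and a line are adjacent when $y\equiv sx+t\pmod\ell$. Two points lie on at most one line, so $H$ has no 4-cycle. Colour each vertex by its first coordinate. Every vertex then has exactly one neighbour of each colour.

To form $G$, add a vertex for each $S\in\mathcal F$, adjacent to all vertices of $H$ with colours in $S$. Join $Z$ to all the other sets. The graph $G$ is connected and is built in polynomial time. It has the vertex cover $V(H)\cup\{Z\}$, of size at most $4m^2+1$.

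A set cover of size at most $k$ dominates $G$, so if one exists then $k$ cops win.

Suppose none exists. Consider any placement of $k$ cops and any unoccupied vertex $v$ of $H$. A cop on a set $S$ dominates only those $H$-neighbours of $v$ whose colours lie in $S$. A cop in $H$ dominates at most one $H$-neighbour of $v$, and its colour lies in some set of $\mathcal F$. Since $k$ sets cannot cover all colours, some $H$-neighbour of $v$ is undominated.

As $k<m$, some vertex of $H$ is initially unoccupied, so the robber can start on an undominated vertex of $H$. After each cop turn his vertex is still unoccupied, and he moves to an undominated neighbour in $H$. He is never caught.

A polynomial compression for our problem would therefore give one for Set Cover. ∎

**Theorem 5.** *For $\tau\ge1$, the problem has a kernel with at most $\tau+2^\tau/\sqrt\tau$ vertices.*

This is the retraction argument of [2, 7], included for completeness. We only observe that it needs neither Theorem 1 nor the computation of a vertex cover.

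*Proof.* The case $k=1$ is decidable in polynomial time [2], so let $k\ge2$. While there are distinct vertices $u,v$ with $N(u)\subseteq N(v)$, delete $u$.

The map sending $u$ to $v$ and fixing all other vertices sends edges to edges. Hence $G-u$ is connected, and if $k$ cops win on $G$, their images win on $G-u$. Conversely, $k$ cops who win on $G-u$ can catch the image of a robber playing on $G$. Then either the robber is caught, or he is on $u$ with a cop on $v$. In the latter case he cannot safely move, and a second cop catches him.

Let $U$ be a minimum vertex cover of the input graph. When the process stops, the neighbourhoods of the remaining vertices outside $U$ are pairwise incomparable subsets of $U$. By Sperner's theorem, there are at most $\binom{\tau}{\lfloor\tau/2\rfloor}\le2^\tau/\sqrt\tau$ of them. Finally, cap $k$ at the number of remaining vertices. ∎
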